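\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\title{Which trinomials over binary fields give difference sets with Singer parameters?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmadi and Shafaeiabr proved Ding's conjecture that the value-sets of eleven trinomials over $\FF_{2^m}$, $m$ odd, are difference sets with parameters $(2^m-1,2^{m-1},2^{m-2})$. We show that eight of the eleven belong to one infinite family of trinomials, whose value-sets realize all $\varphi(m)/2$ Dillon--Dobbertin difference sets and give tri-weight codes. We also prove a converse. Up to trivial substitutions, this family and the affine trinomials are the only trinomials with fixed exponents and coefficients that give such difference sets over infinitely many binary fields.
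\end{abstract}
\maketitle

\section{Introduction}

A $k$-subset $D$ of a cyclic group of order $v$ is a $(v,k,\lambda)$ difference set if each non-identity element is a quotient of two elements of $D$ in exactly $\lambda$ ways. Such sets give symmetric designs, sequences with ideal autocorrelation and codes with few weights. We work in $\FF_{2^m}^*$, and by \emph{Singer parameters} we always mean $(2^m-1,2^{m-1},2^{m-2})$. The punctured value-set of a Laurent polynomial $f$ is
\[D(f)^*=\{f(x):x\in\FF_{2^m}^*\}\setminus\{0\}.\]

Ding \cite[Conjecture 36]{Ding} listed eleven trinomials $f_1,\dots,f_{11}$ and conjectured that for odd $m\ge5$ their punctured value-sets are difference sets with Singer parameters. Ahmadi and Shafaeiabr \cite{AS} proved this by sorting the list into four classes and treating each class separately. The accompanying conjecture on codes was proved for nine of the trinomials in \cite{AS}, and for the other two in \cite{Wang}.

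For each $m$, Ding's list yields at most three inequivalent difference sets. Our first result yields $\varphi(m)/2$, which is more for every odd $m\ge11$. The Dillon--Dobbertin sets $B_l$ are recalled in Section~\ref{DDsec}.

\begin{theorem}\label{family}
Let $m\ge3$ be odd, let $\nu\ge1$ be coprime to $m$, and put $r=2^\nu$ and
\[g_r(x)=x^{r(r+1)}+x^{r-1}+x^{-r^2(r-1)}.\]
Then every element of $D(g_r)^*$ has one or four preimages in $\FF_{2^m}^*$, and
\[(D(g_r)^*)^{r^2+1}=B_{2\nu}.\]
In particular, $D(g_r)^*$ is a difference set with Singer parameters, and every Dillon--Dobbertin difference set in $\FF_{2^m}^*$ is equivalent to one of these.
\end{theorem}

The trinomials $g_2=x^6+x+x^{-4}$ and $g_4=x^{20}+x^3+x^{-48}$ represent two of the four classes in \cite{AS}. For $\sigma=2^{(m+1)/2}$, the function $g_\sigma(x^{\sigma+1})=x^{3\sigma+4}+x+x^{-2}$ represents a third. These three classes contain all of Ding's trinomials except $f_4,f_6,f_9$. A first new example is $x^{1599}+x^{72}+x^7$ over $\FF_{2^{11}}$.

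Our main result says that, for fixed exponents, nothing else of interest exists. It allows arbitrary coefficients and both parities of $m$.

\begin{theorem}\label{main}
Let $f=\theta_0x^a+\theta_1x^b+\theta_2x^c$, where $a<b<c$ are integers and the $\theta_i$ are nonzero elements of a finite field $F_0$ of characteristic two. For all but finitely many extensions $\FF_{2^m}$ of $F_0$, the set $D(f)^*$ is a difference set with Singer parameters if and only if
\[f(x)=\alpha\, g(\beta x^e),\qquad \alpha,\beta\in\FF_{2^m}^*,\quad e\in\mathbb Z,\quad \gcd(e,2^m-1)=1,\]
where, for some $r=2^\nu\ge2$, either
\begin{itemize}
\item[(a)] $g=g_r$ and $\gcd(2\nu,m)=1$, or
\item[(b)] $g=x^r+x+\delta$, with $\gcd(\nu,m)=1$ and $\Tr(\delta)=1$.
\end{itemize}
\end{theorem}

In case (b), $D(g)^*$ is the set of elements of trace one. So the ``if'' part follows from Theorem~\ref{family}.

Two ideas come from \cite{AS}: studying the curve $f(x)=f(y)$, and comparing the value-set with the complement of a known difference set. The description of value-sets by Frobenius classes goes back to Cohen \cite{Cohen}. For quotients by subgroups of $\PGL_2$ it is developed by Bluher \cite{Bluher2}.

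Section~\ref{Prelim} contains the preliminaries. Theorem~\ref{family} is proved in Section~\ref{FamilySec} and Theorem~\ref{main} in Section~\ref{MainSec}. Section~\ref{Codes} treats the codes, and Section~\ref{Remarks} says what remains open.

\subsection{Conventions and Notations}
\begin{itemize}
\item $q=2^m$, $F=\FF_q$, $K$ is the algebraic closure of $F$, and $\Tr$ is the absolute trace of $F$.
\item For a set $D$, we write $D^n=\{x^n:x\in D\}$.
\item An \emph{odd fraction} is a quotient of two odd integers.
\item In a valued field, $o(1)$ denotes an element of positive valuation.
\end{itemize}

\section{Preliminaries}\label{Prelim}

\subsection{Dillon--Dobbertin difference sets}\label{DDsec}
For $l$ coprime to $m$, put
\[d=4^l-2^l+1,\qquad \Delta_l(x)=(x+1)^d+x^d+1,\qquad B_l=F\setminus\Delta_l(F).\]
The set $B_l$ is stable under squaring and depends only on $\pm l$ modulo $m$. For $x\notin\FF_2$ and $Q=2^l$, clearing denominators gives the known identity
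\begin{equation}\label{Delta}
\Delta_l(x)=(x^Q+x)^{Q+1}/(x^2+x)^Q .
\end{equation}

\begin{theorem}[\cite{DD}]\label{DDthm}
The $\varphi(m)/2$ sets $B_l$ are pairwise inequivalent difference sets with Singer parameters. If $m$ is odd, the Walsh transform at $y$ of the indicator function of $\{x:x^{2^l+1}\in B_l\}$ equals the Walsh transform of $\Tr(x^3)$ at $y^{(2^l+1)/3}$.
\end{theorem}

\subsection{Frobenius cosets}
Let $E/F(t)$ be a finite Galois extension with geometric Galois group $G$. The automorphisms that act on constants by $x\mapsto x^q$ form a coset of $G$, the \emph{Frobenius coset}. For $t_0\in\PP^1(F)$, those of its elements that lie in a given decomposition group at $t_0$ form a coset of the inertia group, the \emph{local coset}. If $h$ is a class function on the Frobenius coset, we write $h[t_0]$ for its mean on the local coset. Enlarging $E$ does not change these means.

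\begin{lemma}\label{Weil}
Let $M$ be a multiple of $[E:F(t)]$. Suppose that $\sum_{t\in\PP^1(\FF_{q^e})}h[t]$ is bounded as $e$ runs over the positive integers $\equiv1\pmod M$. Then $h$ has mean zero, and $\sum_{t\in\PP^1(F)}h[t]=0$.
\end{lemma}
\begin{proof}
For these $e$, the Frobenius coset is unchanged and $\gamma^e=\gamma$ for all its elements. The sum equals $|G|^{-1}\sum_\gamma h(\gamma)\#X_\gamma(\FF_{q^e})$, where $X_\gamma$ is the twist by $\gamma$ of the smooth projective curve attached to $E$. By Weil's theorem this is
\[\operatorname{mean}(h)(q^e+1)+\sum c_\omega\omega^e,\qquad |\omega|=\sqrt q .\]
Such an expression is bounded on an arithmetic progression only if it vanishes on it.
\end{proof}

\subsection{Poles of even order}
Let $P$ be the wild inertia group at $t=\infty$. Its elements preserve leading terms, that is, $p(x)/x=1+o(1)$. A coset of $P$ in the local coset at $\infty$ is called a \emph{$P$-coset}.

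Quadratic characters of $P$ correspond to Artin--Schreier classes over the maximal tame extension of $K((1/t))$. The terms $\kappa^2t^{2\eta}$ and $\kappa t^\eta$ have the same class. Each class has a unique representative $\sum\kappa_\eta t^\eta$ in which the exponents are positive odd fractions.

\begin{lemma}\label{wild}
Let $\phi(X)=\theta X^e(1+\theta'X^{-h}+\text{lower terms})$ be a Laurent polynomial over $F$ with $\theta\theta'\neq0$. Assume that $h>0$ is odd and that $e=re'$, where $r\ge2$ is a power of two and $e'>0$ is odd. Put $w=e-e'$. Consider the $e$ roots of $\phi(X)=t$ that have a pole at $t=\infty$, and put two of them in the same \emph{block} if their ratio is $1+o(1)$.
\begin{itemize}
\item[(i)] There are $e'$ blocks, each of size $r$. On each block, $P$ acts through a regular elementary abelian group. Every nontrivial character of that group is the class of an element of $K((t^{-1/w}))$ with leading exponent $h/w$. In particular, for $h=1$ it is the class of some $\kappa t^{1/w}$.
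\item[(ii)] A proportion $1/\gcd(e',q-1)$ of the $P$-cosets stabilize some block. If this gcd is $1$, each $P$-coset stabilizes exactly one block.
\item[(iii)] If a $P$-coset stabilizes a block, the proportion of its elements that fix a root in that block is $1$ or $1/|\FF_r\cap F|$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\delta=o(1)$ we have
\[\phi(X+X\delta)-\phi(X)=\theta X^e\bigl(\delta^r(1+o(1))+\theta'X^{-h}\delta(1+o(1))\bigr).\]
By Hensel's lemma, the block of $X$ consists of $r$ roots. They lie in $L=K((X^{-1/(r-1)}))$ and are given by
\[\delta=(\theta'X^{-h})^{1/(r-1)}(\zeta+o(1)),\qquad \zeta\in\FF_r .\]
Inertia is transitive on the $e$ roots, so the $P$-orbits have size $r$ and are the blocks. The map sending $p\in P$ to the label $\zeta$ of $p(X)$ is a homomorphism onto $\FF_r$. Hence $L$ is Galois of degree $r$ over its maximal tame subfield $K((t^{-1/w}))$, with the single ramification break $h$. This proves (i).

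The blocks correspond to the $e'$-th roots of $t/\theta$. The $P$-cosets act on them as the maps $x\mapsto qx+x_0$ on $\mathbb Z/e'$, with $x_0$ uniformly distributed. This gives (ii).

An element fixing $X$ acts on labels by $\zeta\mapsto\omega\zeta^q$, where $\omega\in\FF_r^*$ depends only on the $P$-coset and the block. So the number of roots it fixes in the block is $1$ or $|\FF_r\cap F|$, and this number is the same for all such elements of the $P$-coset. The mean number of fixed roots in the block is $1$, which gives (iii).
\end{proof}

\section{An infinite family of difference sets}\label{FamilySec}

In this section $m,\nu,r$ are as in Theorem~\ref{family}, $Q=r^2$ and $G=\PGL_2(\FF_Q)$. For a power $R$ of two, Dickson's invariant
\[J_R(X)=\frac{(X+X^{R^2})(X^R+X^{R^3})}{(X+X^R)(X^{R^2}+X^{R^3})}\]
is a cross-ratio of $X,X^R,X^{R^2},X^{R^3}$. It is invariant under $\PGL_2(\FF_R)$ and has degree $R^3-R$. So its fibres are the orbits of this group, and the orbits over $K^*$ are free. The function $y=(X^Q+X)^{Q-1}$ is the quotient map for the stabilizer of $\infty$ in $G$, and $J_Q=(y+1)^{Q+1}/y^Q$.

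We have $g_r(x)^{Q+1}=\Gamma(x^{Q+1})$, where
\[\Gamma(u)=(u^r+u^{r-1}+1)^{Q+1}/u^{r^2(r-1)} .\]
Since $x\mapsto x^{Q+1}$ permutes $F$, it suffices to study $\Gamma$.

\begin{lemma}
$\Gamma\circ J_r=J_Q$.
\end{lemma}
\begin{proof}
Write $[ij]=X^{r^i}+X^{r^j}$ and $u=J_r(X)$. Then
\[u=\frac{[02][13]}{[01][23]},\qquad u+1=\frac{[03][12]}{[01][23]},\qquad u^{r^2(r-1)}=\frac{[23][45][46]}{[24][34][56]},\]
and
\[u^r+u^{r-1}+1=\frac{[03][24]}{[02][34]}+1=\frac{[04][23]}{[02][34]}.\]
Raising to the power $Q$ adds two to all indices. Hence $\Gamma(u)=[04][26]/([02][46])=J_Q(X)$.
\end{proof}

Define the \emph{type} of $t\in F^*$ to be the degree over $\FF_{Q^m}$ of any $X$ with $J_Q(X)=t$. The next proof is an instance of Shintani descent. The count of the $y$ is known from \cite{Bluher1}.

\begin{lemma}\label{types}
The type of $t$ is $1$, $2$ or $3$. In these three cases, respectively, $\Gamma(u)=t$ has $4$, $0$, $1$ solutions in $F$, and $(y+1)^{Q+1}/y^Q=t$ has $3$, $1$, $0$ solutions in $F$.
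\end{lemma}
\begin{proof}
Let $\pi$ be the squaring map, which has order $2\nu$ on $\PP^1(\FF_Q)$. Choose $X$ with $J_Q(X)=t$, write $X^q=\gamma X$ with $\gamma\in G$, and put $\psi=\gamma^{-1}\pi^m\in G\langle\pi\rangle$. The element $\psi^{-2\nu}\in G$ sends $X$ to $X^{Q^m}$, so its order is the type of $t$.

Let $U\le G$ be normalized by $\pi$. For $\delta\in G$, the orbit $U\delta X$ is stable under the $q$-th power map exactly when $\psi$ fixes $\delta^{-1}U\in G/U$. So the solutions $y\in F$ correspond to the fixed points of $\psi$ on $\PP^1(\FF_Q)$. The solutions $u\in F$ correspond to its fixed points on $G/\PGL_2(\FF_r)$. By Hilbert's Theorem 90, this last set is the set of involutions in $G\pi^\nu$, with the action by conjugation.

Since $\gcd(2\nu,m)=1$, we may replace $\psi$ by another generator of $\langle\psi\rangle$ and assume that $\psi=\gamma'\pi$ with $\gamma'\in G$. Put $n=\psi^{2\nu}\in G$. Now let $\tilde\pi$ be squaring on $\PP^1(K)$, and put $\tilde\psi=\gamma'\tilde\pi$.

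By Lang's theorem, $\tilde\psi$ is conjugate to $\tilde\pi$ under $\PGL_2(K)$. So its centralizer $\Sigma$ in $\PGL_2(K)$ is isomorphic to $S_3$, and acts naturally on the three fixed points of $\tilde\psi$. We have $\tilde\psi^{2\nu}=n\tilde\pi^{2\nu}$, and $\tilde\pi^{2\nu}$ commutes with $\tilde\psi$. Therefore:
\begin{itemize}
\item $n\in\Sigma$;
\item an element of $\Sigma$ lies in $G$ exactly when it commutes with $n$;
\item a fixed point of $\tilde\psi$ lies in $\PP^1(\FF_Q)$ exactly when $n$ fixes it.
\end{itemize}
This gives the possible types and the numbers $3,1,0$.

The elements of $G\pi^\nu$ commuting with $\psi$ are the $z\psi^\nu$ with $z\in\Sigma\cap G$, and $(z\psi^\nu)^2=z^2n$. So the involutions among them correspond to the square roots of $n^{-1}$ in $S_3$. There are $4$, $0$ or $1$ of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Lemma~\ref{types} gives the claim on preimages. Let $n_i$ be the number of $t\in F^*$ of type $i$. The function $\Gamma$ has no zero in $F^*$, because $\Tr(1+u^{-1}+u^{-r})=1$. Counting the elements $t$, $u$ and $y$ gives
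\[n_1+n_2+n_3=q-1,\qquad 4n_1+n_3=q-1,\qquad 3n_1+n_2=q-2 .\]
Hence $|D(\Gamma)^*|=n_1+n_3=q/2=|B_{2\nu}|$. It remains to show that $\Delta_{2\nu}(x)$ has type $2$ for every $x\in F\setminus\FF_2$.

Put $\omega=x/(x+1)$, and choose $W\in F$ with $W^{Q+1}=\omega$. Take $\alpha\in\FF_{Q^2}\setminus\FF_Q$, and let $X=(\alpha^QW+\alpha)/(W+1)$. The same M\"obius map sends $W^{-Q}$, $W^{Q^2}$, $W^{-Q^3}$ to $X^Q$, $X^{Q^2}$, $X^{Q^3}$. By invariance of the cross-ratio and \eqref{Delta},
\[J_Q(X)=\frac{\omega(1+\omega^{Q-1})^{Q+1}}{(1+\omega)^{Q^2+1}}=\Delta_{2\nu}(x).\]
Since $m$ is odd, $X^{Q^m}=X+\alpha+\alpha^Q$, so the type is $2$. Thus $D(\Gamma)^*=B_{2\nu}$, and Theorem~\ref{DDthm} completes the proof.
\end{proof}

\section{The proof of the main result}\label{MainSec}

Call an extension $F$ of $F_0$ \emph{good} if $D(f)^*\subset F^*$ is a difference set with Singer parameters. If $F$ is good, then $\gcd(a,b,c)$ is coprime to $q-1$, since otherwise $|D(f)^*|\le(q-1)/3$. We may therefore assume that $\gcd(a,b,c)=1$. In particular, $f$ is separable.

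We first find local conditions at $t=0$ and $t=\infty$. They leave two cases, which we treat in turn.

\subsection{The value-set at zero and infinity}
Call $F$ \emph{stable} if there is an $M$ such that $\FF_{q^e}$ is good for all $e\equiv1\pmod M$.

\begin{lemma}\label{stable}
All but finitely many good fields are stable.
\end{lemma}
\begin{proof}
Put $D=D(f)^*$. By the Cauchy--Schwarz inequality, $F$ is good exactly when $|D|=q/2$ and the equation $t_1t_2=t_3t_4$ has $q^2/4+(q-2)q^2/16$ solutions in $D^{\times4}$.

The indicator function of $D$ is a fixed polynomial in the number of preimages. So both counts are rational linear combinations of point counts of varieties over $F_0$. By rationality of zeta functions, they are linear recurrence sequences in $[F:F_0]$. By the Skolem--Mahler--Lech theorem, the degrees of the good fields form the union of a finite set and finitely many arithmetic progressions.
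\end{proof}

From now on $F$ is stable and sufficiently large in terms of $f$. For $\gamma$ in the Frobenius coset, let $N(\gamma)$ be the number of roots of $f(x)=t$ fixed by $\gamma$. Put $s(\gamma)=1$ if $N(\gamma)>0$, and $s(\gamma)=-1$ otherwise.

\begin{prop}\label{ends}
The function $s$ has mean zero, and $f$ has no zero in $\PP^1(F)$. In every $P$-coset, exactly half of the elements fix a root of $f(x)=t$.
\end{prop}
\begin{proof}
Let $s_D:F^*\to\{\pm1\}$ be $1$ exactly on $D(f)^*$. Then
\[\sum_t s_D(t)=1,\qquad \sum_t s_D(t)s_D(\tau t)=-1\quad(\tau\ne1).\]
The difference $\varepsilon(t)=s_D(t)-s[t]$ vanishes outside a fixed finite set $Z\subset K^*$, consisting of the branch points and the values $f(0),f(\infty)$ that lie in $K^*$. Since $F$ is stable, Lemma~\ref{Weil} applies to $s$. So $s$ has mean zero and
\begin{equation}\label{first}
s[0]+s[\infty]=-1+\sum\varepsilon(t).
\end{equation}

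Let $s_\tau$ be defined like $s$, using the equation $f(x)=\tau t$. For $\tau\ne1$, Lemma~\ref{Weil} also applies to $ss_\tau$. Put $C(\tau)=(ss_\tau)[0]+(ss_\tau)[\infty]$. If $\tau$ is not a quotient of two elements of $Z$, then for each $t\in F^*$ at most one of $t,\tau t$ lies in $Z$. We obtain
\begin{equation}\label{second}
C(\tau)=1+\sum_{t\in Z\cap F}\varepsilon(t)\bigl(s[\tau t]+s[t/\tau]\bigr).
\end{equation}

Next we compute $C(\tau)$ locally. For $\gamma$ in the local coset at $\infty$, put
\[\kappa=\gamma(t^{1/(q-1)})/t^{1/(q-1)}\in F^*.\]
The element $\kappa$ is uniformly distributed. The mean of $s$ on $\gamma P$ is invariant under conjugation by tame inertia. It is therefore a function $s_\infty(\kappa)$, which depends only on $\kappa$ modulo $n_0$-th powers for some $n_0$ depending only on $f$. The mean of $s_\tau$ on $\gamma P$ is $s_\infty(\tau\kappa)$. Define $s_0$ in the same way at $0$.

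The splitting fields of $f(x)=t$ and $f(x)=\tau t$ give two finite $2$-extensions of the maximal tame extension at $\infty$. If these are not linearly disjoint, they share a quadratic character. Comparing leading terms of Artin--Schreier classes shows that this happens for boundedly many $\tau$. The same holds at $0$. So, with boundedly many exceptions,
\[C(\tau)=C'(\tau):=\operatorname{mean}_\kappa\bigl(s_0(\kappa)s_0(\tau\kappa)+s_\infty(\kappa)s_\infty(\tau\kappa)\bigr).\]

Average \eqref{second} over a coset of the $n_0$-th powers. All character sums of $s_D$ have absolute value at most $\sqrt q$, so $C'(\tau)=1+O(q^{-1/2})$. But $C'(\tau)$ is rational with bounded denominator. Hence $C'$ is identically $1$. Taking $\tau=1$, and then averaging over $\tau$, gives
\[\operatorname{mean}(s_0^2+s_\infty^2)=1=s[0]^2+s[\infty]^2 .\]
Thus $s_0$ and $s_\infty$ are constant. Also $s[0]+s[\infty]\ne0$, since both numbers are rational.

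The sum in \eqref{second} now vanishes for all but boundedly many $\tau$. It comes from a class function for an extension of $F(\tau)$ of bounded degree and genus. By Chebotarev's theorem this class function is zero. Its mean at $\tau=0$ is $(s[0]+s[\infty])\sum\varepsilon(t)$, so $\sum\varepsilon(t)=0$. Together with \eqref{first}, this gives $\{s[0],s[\infty]\}=\{0,-1\}$.

Finally, if $t_0$ has a preimage in $\PP^1(F)$, then $s[t_0]>-1$. This applies to $t_0=\infty$. So $s_\infty$ is identically zero, $s[0]=-1$, and $f$ has no rational zero.
\end{proof}

Since $f$ vanishes at neither $0$ nor $\infty$, we have $a\le0\le c$. A pole of odd order is impossible: $P$ would fix all the corresponding roots, so some whole $P$-coset would fix a root. Hence
\[a\le 0\le c,\qquad a,c\text{ are even},\qquad b\text{ is odd}.\]
Replacing $x$ by $1/x$ if necessary, we assume $b>0$.

Suppose that the geometric monodromy group of $f$ is $2$-transitive. Then $N$ and $N(N-1)$ both have mean $1$ on the Frobenius coset. Since $N>0$ on exactly half of the coset, $(N-2)^2$ has mean zero on that half. Thus
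\begin{equation}\label{twotrans}
\text{$2$-transitive monodromy implies } N\in\{0,2\}.
\end{equation}

\subsection{Trinomials with a constant term}
Assume $a=0$. Write $c=rc'$, with $r=2^\nu$ and $c'$ odd.

Suppose first that $b=c'=1$. The image of $f$ is then a coset of an additive subgroup. It has $q/2$ elements and avoids $0$ only if $\gcd(\nu,m)=1$, $\theta_1/\theta_2$ is an $(r-1)$-th power in $F$, and $f$ is as in case (b). We now exclude all other $(b,c)$.

Put $y=xz$. The equation $f(x)=f(y)$ becomes
\[x^{c-b}=\frac{\theta_1(1+z^b)}{\theta_2(1+z^c)}.\]
The right side has a simple zero if $b>1$, and a pole of order $r$ if $c'>1$. Since $c-b$ is odd, the equation is irreducible over $K(z)$. So the monodromy is $2$-transitive, and $s=N-1$ by \eqref{twotrans}. Consequently
\begin{equation}\label{flat}
\Bigl|\sum_{x\in\FF_{q^e}}\chi(f(x))\Bigr|=q^{e/2}+O(1)
\end{equation}
for all $e\equiv1\pmod M$ and all nontrivial multiplicative characters $\chi$.

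Let $V$ be the complement of the constant sheaf in $f_*\overline{\mathbb Q}_\ell$ on $\mathbb G_m$. It is a geometrically irreducible middle extension of weight zero, and $-\chi_c(\mathbb G_m,V)=c-1\ge3$.

We claim that $V$ is not geometrically isomorphic to a translate by any $\zeta\neq1$. If $b>1$, this holds because $\theta_0$ is its only singular point. Let $b=1$, and put $X=\theta_2x^{c-1}/\theta_1$. Then $X(X+1)^{c-1}$ is a constant multiple of $(t+\theta_0)^{c-1}$. By Lemma~\ref{wild}(i), the nontrivial characters of $P$ in $V$ are classes of the form
\[\kappa(t+\theta_0)^{1+\eta}\sim\kappa(t^{1+\eta}+\theta_0t^\eta),\qquad 0<\eta=\frac{c'-1}{c-c'}<1 .\]
The two terms reduce to different exponents, so the class determines the ratio of their coefficients. Translation by $\zeta\ne1$ changes this ratio. This proves the claim.

We now use the Tannakian group of $V[1](1/2)$ under multiplicative convolution, which acts on a space of dimension $c-1$. We need two known results.
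\begin{itemize}
\item For a geometrically irreducible object that is not isomorphic to a nontrivial translate of itself, the identity component of the geometric group acts irreducibly \cite[Corollary 8.3]{Katz}.
\item On average over $e$, the normalized sums in \eqref{flat} are distributed, up to sign, as the trace on a maximal compact subgroup of the arithmetic group \cite[Theorem 2 and Chapter 4]{FFK}.
\end{itemize}
By \eqref{flat}, the trace has absolute value $1$ on a set of positive measure. By analyticity, this holds on a whole component. Let $\gamma$ lie in that component. The matrix coefficient $h\mapsto\operatorname{trace}(\gamma h)$ is then an invertible regular function on the identity component of the arithmetic group. By Rosenlicht's theorem, it is a multiple of a character. This is impossible for a matrix coefficient of an irreducible representation of dimension at least $3$.

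\subsection{Trinomials with two poles}
It remains to treat $a<0$. Write
\[a=-Ra',\qquad c=rc',\]
with $R,r\ge2$ powers of two and $a',c'$ odd. Put
\[n=\gcd(b-a,c-b),\qquad i=(b-a)/n,\qquad k=(c-b)/n,\qquad j=i+k .\]
The integers $n,i,k$ are odd, and $\gcd(i,k)=\gcd(a,n)=1$. With $y=xz$ and $u=x^n$, the equation $f(x)=f(y)$ becomes
\[T(u):=\theta_0A+\theta_1Bu^i+\theta_2Cu^j=0,\]
where $A=1+z^a$, $B=1+z^b$ and $C=1+z^c$.

\begin{lemma}\label{twopoles}
\begin{itemize}
\item[(i)] If $\gcd(a',q-1)>1$, then $|\FF_r\cap F|=2$. If $\gcd(c',q-1)>1$, then $|\FF_R\cap F|=2$.
\item[(ii)] $T$ is reducible over $K(z)$.
\item[(iii)] We have $c'>b$, $\rho:=R/r\ge2$, and $j=rj'$ with $j'$ odd. With $\xi=b/(\rho-1)$,
\begin{equation}\label{gaps}
ka'=(r-1)\xi j',\qquad ic'=(R-1)\xi j' .
\end{equation}
\item[(iv)] The wild inertia group at $z=0$ has an orbit of size less than $r$ on the roots of $T$.
\end{itemize}
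\end{lemma}
\begin{proof}
Apply Lemma~\ref{wild} to the two poles of $f$, and use Proposition~\ref{ends}. Every $P$-coset stabilizes a block. Since $1/3+1/3<1$, one of the two gcds in (i) equals $1$. Call the corresponding pole the first pole.

Suppose the other gcd exceeds $1$. Then some $P$-coset stabilizes just one block, and it belongs to the first pole. So the fraction $1/|\FF_r\cap F|$ or $1/|\FF_R\cap F|$ attached to that pole is $1/2$. This proves (i).

Choose a $P$-coset that stabilizes a block $\mathcal B_1$ of the first pole and a block $\mathcal B_2$ of the second. On this coset, $N$ has mean at least $2$ and vanishes half of the time. So $N>2$ somewhere. By \eqref{twotrans}, the monodromy is not $2$-transitive, that is, $T(x^n)$ is reducible over $K(z)$.

If $T$ were irreducible, a root $u$ would be an $\ell$-th power in $K(z,u)$ for some prime $\ell\mid n$. Its norm $\theta_0A/(\theta_2C)$ would then be an $\ell$-th power in $K(z)$. But the norm has order $a$ at $z=0$, and $\gcd(a,n)=1$. This proves (ii).

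Let $p_1,p_2$ be the proportions of the chosen coset that fix a root in $\mathcal B_1,\mathcal B_2$. Both have the form $2^{-l}$ with $l\ge1$. If $P$ were transitive on $\mathcal B_1\times\mathcal B_2$, the two events would be independent.
\begin{itemize}
\item If both gcds are $1$, this would give $(1-p_1)(1-p_2)=1/2$, which is impossible.
\item Otherwise $p_1=1/2$, and more than half of the coset would fix a root.
\end{itemize}
So $P$ is not transitive on $\mathcal B_1\times\mathcal B_2$, and the two blocks share a nontrivial character. Comparing leading exponents in Lemma~\ref{wild}(i) gives
\[\frac{b-a}{(R-1)a'}=\frac{c-b}{(r-1)c'}.\]
Subtracting $1$ from both sides gives
\[\frac{1+b/a'}{R-1}=\frac{1-b/c'}{r-1}.\]
Hence $c'>b$ and $R>r$. The last equation can be rewritten as
\begin{equation}\label{harm}
\frac{r-1}{a'}+\frac{R-1}{c'}=\frac r\xi .
\end{equation}
The two terms on the left are in the ratio $k:i$, and $nj=r(c'+\rho a')$. This proves (iii).

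For (iv), take $x$ and $y$ in the two blocks, with $x$ near $\infty$ and $y$ near $0$. The degree of $K((1/t))(x,y)$ over $K((1/t))$ has $2$-part less than $rR$. If $1/t$ has valuation $1$, then $z=y/x$ has valuation $(c'+\rho a')/(Ra'c')$, whose numerator is odd. So the degree of the same field over $K((z))$ has $2$-part less than $r$.
\end{proof}

The substitution $X=\theta_0A/(\theta_1Bu^i)$ identifies the roots of $T$, compatibly with the Galois action, with the roots of
\begin{equation}\label{belyi}
X^k(X+1)^i=\lambda(z):=\Theta\,\frac{A^kC^i}{B^j},\qquad\Theta=\frac{\theta_0^k\theta_2^i}{\theta_1^j}.
\end{equation}
Lemma~\ref{wild} applies to the left side with $h=1$ and $w=(r-1)j'$. At each pole of $\lambda$, the roots of $T$ therefore fall into $j'$ blocks of size $r$. Two roots lie in the same block exactly when their ratio is $1+o(1)$.

We call $\zeta\in K^*$ \emph{lone} if it is a zero of $B$ but not of $AC$.

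\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] At a lone point, wild inertia is transitive on every block.
\item[(ii)] At $z=0$, every wild inertia orbit has size at least $r/\rho$.
\item[(iii)] We have $ir\ge j$ and $kR>j$.
\item[(iv)] If $\rho=r=j$ and $k=1$, then $\Theta=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\lambda=\Theta\mu^r$, where
\[\mu=z^{-\rho ka'}(1+z^{\rho a'})^k(1+z^{c'})^i(1+z^b)^{-j'}.\]
The characters of a block are the classes of certain elements $\kappa\lambda^{1/w}$. These have the same class as $\kappa_1\mu^{1/w}$, where $\kappa_1^r=\kappa\Theta^{1/w}$. At a pole of $\lambda$, the orbits on the block have size $r$ divided by the number of these classes that become trivial there.

At a lone point, $\mu^{1/w}$ has a pole whose order $j'/w$ is an odd fraction. So no nontrivial class becomes trivial. This proves (i).

At $z=0$, the pole of $\mu^{1/w}$ has order $\rho\xi$, by \eqref{gaps}. Each of $b$, $c'$, $\rho a'$ is at least $\rho\xi/2$; for the last one, use \eqref{harm}. So the polar part of $\mu^{1/w}$ is the polar part of
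\[z^{-\rho\xi}+z^{-\xi}+z^{-(\rho\xi-c')}+z^{-\rho(\xi-a')}.\]
By \eqref{harm}, at most one of the last two terms has a pole. If one does, it reduces to a pole of order less than $\xi$, whereas the first two terms reduce to order $\xi$. So it cannot be cancelled.

Hence a nontrivial class becomes trivial exactly when
\[c'\ge\rho\xi,\qquad a'\ge\xi,\qquad \kappa_1^\rho=\kappa_1 .\]
The last condition gives (ii). By Lemma~\ref{twopoles}(iv), some nontrivial class does become trivial. By \eqref{gaps}, the two inequalities are equivalent to $kR\ge j$ and $ir\ge j$. Equality in the first is excluded by parity. This proves (iii).

In case (iv), put $X=Y^{r-1}$. Then \eqref{belyi} becomes $Y^r+Y=\lambda^{1/(r-1)}$, so the $\kappa$ that occur lie in $\FF_r$. For a nontrivial class that becomes trivial, also $\kappa_1\in\FF_r^*$. Hence $\Theta=(\kappa_1^r/\kappa)^{r-1}=1$.
\end{proof}

We now record the Newton polygons of $T$. At $\zeta\in K^*$, let
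\[v_A\in\{0,R\},\qquad v_B\in\{0,1\},\qquad v_C\in\{0,r\}\]
be the orders of $A,B,C$. All three are positive only at $\zeta=1$. By Lemma~\ref{local}(iii), the poles of $\lambda$ are $0$, $\infty$ and the lone points. The roots of $T$ have the following valuations.
\begin{itemize}
\item At $0$ they all have valuation $-\rho a'/j'$, and at $\infty$ they all have valuation $c'/j'$.
\item At a lone point they are units.
\item At any other point, a set $I_1$ of $i$ roots has valuation $(v_A-v_B)/i$, and a set $I_2$ of $k$ roots has valuation $(v_B-v_C)/k$.
\end{itemize}
At a zero of $\lambda$, the sets $I_1$ and $I_2$ consist of the roots with $X$ near $1$ and near $0$, respectively. If this zero is not $z=1$, then one of the two numerators is, up to sign, a power of two (possibly $1$). Inertia is then transitive on the corresponding set.

Let $S$ be the set of roots of a factor of $T$ of degree $d$, where $1\le d\le j/2$.

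\begin{lemma}\label{small}
One of the following holds:
\begin{itemize}
\item[(A)] $d=1$;
\item[(B)] $d=2$, $\min(i,k)\ge3$, $i\mid R-1$ and $k\mid r-1$;
\item[(C)] $k=1$, $a'\mid b$ and $\gcd(b,c')=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $i=1$. Since $c'>b$, there is a zero of $C$ that is not a zero of $B$. Inertia at that point is transitive on $j-1$ roots, so (A) holds.

Let $k=1<i$, so that $ir>j$. Inertia is transitive on $j-1$ roots at any zero of $A$ that is not a zero of $B$. The same is true at any common zero $\zeta\ne1$ of $B$ and $C$. So (A) or (C) holds.

Let $\min(i,k)\ge3$. The monodromy group of $X^k(X+1)^i$ is transitive and contains a product of disjoint cycles of coprime lengths $i$ and $k$. It is therefore primitive, and it contains a cycle of length $\min(i,k)<j/2$. By Marggraf's theorem \cite[Theorem 13.5]{Wielandt}, a primitive group with such a cycle contains the alternating group.

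Hence the curve parametrizing $d$-subsets of the roots of $X^k(X+1)^i=\lambda$ is irreducible. The set $S$ defines a nonconstant, hence surjective, map from the $z$-line to this curve. So every possible pair $(|S\cap I_1|,|S\cap I_2|)$ occurs at some zero of $\lambda$.

Only at $z=1$ can $S$ meet both $I_1$ and $I_2$ in nonempty proper subsets. If $d\ge3$, two different pairs have this property: take one or two roots in the smaller set. This is a contradiction. If $d=2$, the pair $(1,1)$ occurs at $z=1$. Both roots of $S$ then have integral valuation there, which gives (B).
\end{proof}

\begin{prop}\label{exponents}
We have $R=r^2$, $a'=b=r-1$ and $c'=r+1$.
\end{prop}
\begin{proof}
\emph{Case (C).} We first show that $j'=1$. Suppose that $j'\ge3$.

For roots $u_1\in S$ and $u_2\notin S$, view $\upsilon=u_2/u_1$ as a function on the splitting curve of $T$. The equations $T(u_1)=T(u_2)=0$ give
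\[\frac{1+\upsilon^j}{1+\upsilon^i}=\frac1{X_1+1},\]
where $X_1$ corresponds to $u_1$ in \eqref{belyi}. So $\upsilon$ is nonconstant, and it takes a $j'$-th root of unity $\omega$ as its value exactly at the poles of $\lambda$. At a pole of order $jh$, it takes that value with multiplicity $h/(r-1)$ if $\omega=1$, and $h/r$ otherwise.

Each value is taken equally often. Sum this fact over all pairs $(u_1,u_2)$ and all $\omega\neq1$. We get
\begin{equation}\label{pairs}
\frac{j'-1}{r-1}\sum_z h_z\,p_z=\frac1r\sum_z h_z(1-p_z).
\end{equation}
Here $z$ runs over the poles of $\lambda$, $jh_z$ is the order of the pole, and $p_z$ is the proportion of the pairs $(u_1,u_2)$ that lie in a common block at $z$.

At a lone point, $h_z=1$, and $p_z=0$ by Lemma~\ref{local}(i). At $0$ and $\infty$, we have $h_z=\rho(r-1)\xi$. In case (C), $\gcd(a',c')=1$, so $j'$ is coprime to $a'c'$. The valuations of the roots then show that inertia at $0$ and at $\infty$ permutes the blocks transitively. So $p_z=1/j'$ at these two points.

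By \eqref{pairs}, the number of lone points is $2\rho\xi(1-1/j')$. This exceeds $b$, which is absurd. So $j'=1$.

There is now a single block. As $T$ is reducible, there are no lone points, and so $a'=b$. By \eqref{gaps}, $\rho=r$ and $(r-1)c'=(r+1)b$. Since $\gcd(b,c')=1$, the claim follows.

\smallskip
\emph{Cases (A) and (B).} Here $d<r$, so there are no lone points. A group is not the union of two proper subgroups, so $b\mid a'$ or $b\mid c'$. The roots in $S$ have integral valuations at $0$ and $\infty$, because the denominators are odd and $d\le2$. Thus $j'$ divides $a'$ and $c'$, and is coprime to $b$.

By \eqref{gaps}, $\rho-1$ divides $r-1$ or $R-1$. In either case $r$ is a power of $\rho$. By Lemma~\ref{local}(ii), $r/\rho\le d$. So either $\rho=r$, or we are in case (B) with $(r,\rho)=(4,2)$. The latter forces $(i,k)=(7,3)$, contrary to $r\mid j$. Therefore $\rho=r$ and
\begin{equation}\label{last}
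ka'=bj',\qquad ic'=(r+1)bj' .
\end{equation}

Suppose that $b\mid a'$. Then $k=1$ and $a'=bj'$, and hence $d=1$. If $j'=1$, then $i=r-1$, and the claim follows from \eqref{last} and $\gcd(a',b,c')=1$.

If $j'>1$, then $i=rj'-1>r+1$. Consider the root $u\in K(z)$. Its valuation is:
\begin{itemize}
\item $-rb$ at $0$, and $(r+1)b/i<b$ at $\infty$;
\item at most $r-1$ at each of the $b$ zeros of $B$;
\item at most $0$ elsewhere, because $R/i$ is not an integer.
\end{itemize}
The sum of these valuations is negative, a contradiction.

Suppose finally that $b\nmid a'$. Then $b\mid c'$, $b\ge3$ and $\gcd(a',b)=1$. By \eqref{last}, $a'=j'$, $k=b$ and $i\mid r+1$. We claim that $i=1$.

If $k\mid r-1$, then $i+k\le2r$, so $j'=1$ and $i=r-k$. Unless $k=r-1$, this gives $(r+1)/2<i<r+1$, which contradicts $i\mid r+1$. If $k\nmid r-1$, then $d=1$. At a zero $\zeta\ne1$ of $B$, the rational root has valuation $-1/i$ or $-(r-1)/k$, and this must be an integer. The claim follows.

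So $d=1$ and $k=j-1\ge r-1$. The root $u\in K(z)$ has valuation:
\begin{itemize}
\item $-r$ at $0$, and $(r+1)b$ at $\infty$;
\item at least $-1$ at each of the $b$ zeros of $B$;
\item at least $0$ elsewhere, because $r/k$ is not an integer.
\end{itemize}
The sum is at least $r(b-1)>0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stable} and the preceding subsections, only the case $a<0$ remains. By Proposition~\ref{exponents}, $f$ has the exponents of $g_r$. Write $r=2^\nu$.

If $\gcd(\nu,m)>1$, then $\gcd(a',q-1)>1$ and $|\FF_r\cap F|>2$. This contradicts Lemma~\ref{twopoles}(i). If $m$ is even and $\nu$ is odd, then $3\mid\gcd(c',q-1)$ and $\FF_4\subset\FF_R\cap F$. This contradicts the same lemma. So $\gcd(2\nu,m)=1$.

Now $n=r^2+1$ is coprime to $q-1$. Choose $\beta\in F^*$ with $\beta^n=\theta_2/\theta_1$, and put $\alpha=\theta_1\beta^{-b}$. Lemma~\ref{local}(iv) gives $\theta_0\theta_2^{r-1}=\theta_1^r$. It follows that $f(x)=\alpha g_r(\beta x)$.
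\end{proof}

\section{Tri-weight codes from the family}\label{Codes}
For $D\subset F^*$, let $\mathcal C_D=\{(\Tr(yx))_{x\in D}:y\in F\}$. Ding's Conjecture 37 extends to the whole family. The argument is the one used for $g_4$ in \cite{Wang}.

\begin{cor}
In Theorem~\ref{family}, let $m\ge5$ and put $h=2^{(m-3)/2}$. Then $\mathcal C_{D(g_r)^*}$ is a $[2^{m-1},m,2^{m-2}-h]$-code with weight enumerator
\[1+(2^{m-2}-h)z^{2^{m-2}-h}+(2^{m-1}-1)z^{2^{m-2}}+(2^{m-2}+h)z^{2^{m-2}+h}.\]
Its dual has minimum distance $3$.
\end{cor}
\begin{proof}
Let $W$ be the Walsh transform of the indicator function of $D(g_r)^*$. The word attached to $y\ne0$ has weight $2^{m-2}+W(y)/4$. By Theorems~\ref{family} and~\ref{DDthm}, $W$ has the same value distribution as the Walsh transform of $\Tr(x^3)$. That transform takes the value $0$ exactly $2^{m-1}$ times, once at $y=0$, and takes the values $\pm4h$ exactly $2^{m-2}\pm h$ times. The statement on the dual follows from the weight enumerator by the Pless identities, as shown in \cite[Section 5]{AS}.
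\end{proof}

\section{Concluding Remarks}\label{Remarks}
For coefficients in $\FF_2$, Theorem~\ref{main} classifies the trinomials with exponents bounded by a given number, once $m$ is large in terms of that number. The threshold is not effective, because Lemma~\ref{stable} uses the Skolem--Mahler--Lech theorem.

The theorem does not cover exponents that vary with $m$. Further examples do exist in that range, namely the trinomials $f_4,f_6,f_9$ treated in \cite{AS}. We do not know whether they are essentially the only ones. We have also not classified the trinomials whose value-sets have the complementary parameters $(2^m-1,2^{m-1}-1,2^{m-2}-1)$.

\begin{thebibliography}{99}
\bibitem{AS} O. Ahmadi and M. Shafaeiabr, \emph{Difference sets and tri-weight linear codes from trinomials over binary fields}, arXiv:2108.10042.
\bibitem{Bluher1} A. W. Bluher, \emph{On $x^{q+1}+ax+b$}, Finite Fields Appl. 10 (2004), 285--305.
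\bibitem{Bluher2} A. W. Bluher, \emph{Explicit Artin maps into $\PGL_2$}, arXiv:1906.08944.
\bibitem{Cohen} S. D. Cohen, \emph{The distribution of polynomials over finite fields}, Acta Arith. 17 (1970), 255--271.
\bibitem{DD} J. F. Dillon and H. Dobbertin, \emph{New cyclic difference sets with Singer parameters}, Finite Fields Appl. 10 (2004), 342--389.
\bibitem{Ding} C. Ding, \emph{A construction of binary linear codes from Boolean functions}, Discrete Math. 339 (2016), 2288--2303.
\bibitem{FFK} A. Forey, J. Fres\'an and E. Kowalski, \emph{Arithmetic Fourier transforms over finite fields}, arXiv:2109.11961.
\bibitem{Katz} N. M. Katz, \emph{Convolution and Equidistribution}, Annals of Mathematics Studies 180, Princeton University Press, 2012.
\bibitem{Wang} X. Wang, S. Xiong, M. Yuan, J. Qiu, D. Zheng and J. He, \emph{Six families of binary codes arising from Ding's conjectures}, arXiv:2609.37093.
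\bibitem{Wielandt} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.
\end{thebibliography}
\end{document}
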